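\documentclass[preprintnumbers]{revtex4}
\usepackage{amsmath}
\newcommand{\dah}{\Delta\alpha_{\rm had}^{(5)}(M_Z)}
\newcommand{\dal}{\Delta\alpha^{(3)}}
\newcommand{\GeV}{\mbox{ GeV}}

\begin{document}

\title{Precision Electroweak Data: the Running of $\alpha$ from the Muon $g-2$ Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hadronic running of $\alpha$ is the main nonperturbative input to the
global electroweak fit. We show that its dispersion kernel at
$Q^2=4$ GeV$^2$ is reproduced, to within $0.0053$ at all energies above 0.6 GeV,
by a positive combination of the three standard Euclidean window kernels of the
muon anomalous moment. The resulting sum rule needs cross section data
only for a very small remainder. With lattice averages for the two shorter
windows, the measured $g_\mu-2$, and perturbative QCD, it gives
$\dah=0.027834\pm0.000024$ in the standard model. This error is half that of
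the best dedicated calculation, and a quarter of that used in the latest Gfitter
analysis. Without the $g_\mu-2$ measurement the result is
$0.027827\pm0.000030$. The consequences for $M_H$, $m_t$, $M_W$, the weak angle,
and the oblique parameters are described.
\end{abstract}

\maketitle

\section{The precision program and the running of $\alpha$}

By 2001 the $Z$-pole, collider, and neutral current experiments had tested the
standard model (SM) at loop level. The global fit reported by
Langacker~\cite{langacker} gave $M_H=98^{+51}_{-35}$ GeV,
$m_t=175.3\pm4.4$ GeV, $\bar s^2_\ell=0.23143(15)$, and $\dah=0.02778(20)$.
The last parameter was identified there as the leading theoretical uncertainty.
It is still the largest parametric error in the predicted weak
angle~\cite{gfitter}. Its present status is as follows.
\begin{itemize}
\item Dispersion integrals over $e^+e^-$ data give $0.02758(10)$, the value used
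in the 2026 Gfitter analysis~\cite{dhmz,gfitter}, and $0.027609(112)$~\cite{knt}.
A recent evaluation with newer $2\pi$ and $3\pi$ data quotes
$0.027707(45)$~\cite{narison}. The $\pi^+\pi^-$ experiments disagree with each
other by several percent~\cite{wp25}.
\item The best dedicated lattice calculation, by the Mainz group, gives
$0.027821(34)_{\rm lat}(35)_{\rm pQCD}$, a total error of
$4.9\times10^{-5}$~\cite{mainz}. Its authors estimate that the FCC-ee
benchmark of $3\times10^{-5}$~\cite{janot} can be reached by halving the lattice
error and raising the matching scale to about 20 GeV$^2$.
\item Erler and Ferro-Hern\'andez~\cite{efh} computed the perturbative step from
the light quark contribution at $Q^2=4$ GeV$^2$ to the $Z$ pole. With an
approximate input inferred from preliminary BMW lattice results they found
$0.027842(63)$, and noted that the error falls to $4\times10^{-5}$ with the world
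average $\alpha_s$.
\end{itemize}

Much more effort has gone into the hadronic vacuum polarization contribution to
$a_\mu=(g_\mu-2)/2$. Its short-distance (SD) and intermediate (W) Euclidean
windows~\cite{rbc} have been computed by many independent groups, and the light
quark averages are accurate to about 0.2\%~\cite{wp25}. Within the SM, the measured
$a_\mu$~\cite{fnal} fixes the total to 0.25\%. We show that these three numbers
determine almost all of the nonperturbative part of $\dah$.

The method has several precedents. Groote {\em et al.}~\cite{groote} subtracted a
calculable weight from the kernel of $\Delta\alpha$ to reduce the role of the
data. Spectral weights have been built from Euclidean ones
in~\cite{hlt,boito}, and combinations of windows were studied
in~\cite{colangelo}. Windows and the running of $\alpha$ were used together to
compare the lattice with data in~\cite{davier}. The correlation of $a_\mu$ with
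$\Delta\alpha$ is an old subject~\cite{luo,langacker,passera}. We have not found
the sum rule (\ref{sumrule}) below, or a determination of $\dah$ based on one
like it, in the literature.

All numbers were obtained by hand from the formulas and published inputs given
here. No new simulation was performed and no fitting program was run.

\section{Fits to the standard model}

\subsection{The sum rule}

Let $R(s)$, with $s=E^2$, be the $u,d,s$ part of the hadronic cross section ratio.
Energies are in GeV. The light quark running at spacelike $Q^2=4$ GeV$^2$ is
\begin{equation}
\dal=\frac{\alpha}{3\pi}\int\frac{ds}{s}\,R(s)\,\frac{4}{s+4}.
\end{equation}
The light quark contribution $a$ to $a_\mu$, and its parts $a_{\rm SD}$ and
$a_{\rm W}$, have the same form,
\begin{equation}
a_i=\left(\frac{\alpha m_\mu}{3\pi}\right)^2\int\frac{ds}{s}\,R(s)\,k_i(E).
\label{ai}
\end{equation}
The kernels $k$, $k_{\rm SD}$, and $k_{\rm W}$ are derived in
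Appendix~\ref{kernels}. With $k_{\rm LD}=k-k_{\rm SD}-k_{\rm W}$ for the
long-distance window, define $r(E)$ by
\begin{equation}
\frac{4}{s+4}=3.70\,k_{\rm SD}+1.03\,k_{\rm W}+0.165\,k_{\rm LD}+r(E).
\label{rdef}
\end{equation}
Integrating against $R\,ds/s$ gives the exact relation
\begin{equation}
\dal=N\left[3.535\,a_{\rm SD}+0.865\,a_{\rm W}+0.165\,a\right]+\delta,
\qquad
\delta=\frac{\alpha}{3\pi}\int\frac{ds}{s}\,R\,r,
\label{sumrule}
\end{equation}
where $N=3\pi/(\alpha m_\mu^2)=1.15691\times10^5$.

Two properties make (\ref{sumrule}) useful. The coefficients are positive, so no
cancellation amplifies the input errors. Also, $r$ is very small.
Table~\ref{ktable} shows that
\begin{equation}
|r(E)|\le0.0053\qquad\mbox{for } E\ge0.6\GeV .
\label{rbound}
\end{equation}
This range includes the $\rho$, $\omega$, and $\phi$ peaks and the whole
continuum. The remainder is evaluated in Appendix~\ref{remainder}:
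\begin{equation}
\delta=(-0.02\pm0.09)\times10^{-4}.
\label{delta}
\end{equation}
Changing each cross section input by 5\% in the least favorable direction
moves $\delta$ by only $0.02\times10^{-4}$. The conflict among the
$\pi^+\pi^-$ experiments therefore hardly enters.

\subsection{Inputs}

The following values are in units of $10^{-10}$.
\begin{itemize}
\item The connected $u,d$ part of the SD window is $48.123(83)$~\cite{wp25}, and
the strange part is $9.063(27)$~\cite{etm}. We add these errors linearly. The
perturbative QED factor $(3\alpha/4\pi)\sum Q_q^4/\sum Q_q^2$ adds $0.03$. We give
it a 100\% error, which also covers the smaller disconnected and strong isospin
breaking terms. Thus $a_{\rm SD}=57.22(11)$.
\item The lattice average for the complete W window is $236.58(43)$~\cite{wp25}.
For charm we subtract $2.8(2)$, which covers both $2.920(64)$~\cite{etm} and
$2.7(1)$~\cite{rbc}. Thus $a_{\rm W}=233.78(47)$.
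\item The measured $a_\mu$ is $11659207.15(1.45)$~\cite{fnal}. All SM terms other
than the leading hadronic vacuum polarization sum to
$11658490.15(1.00)$~\cite{wp25}. The difference is $717.0(1.8)$. Removing
$14.56(13)$ for charm~\cite{etm} and $0.3$ for bottom~\cite{bottom} leaves
$a=702.1(1.8)$.
\item Alternatively, the lattice total $713.2(6.1)$~\cite{wp25} gives
$a=698.3(6.1)$.
\end{itemize}
The lattice inputs share gauge ensembles. We add their errors in
(\ref{sumrule}) linearly, which is the maximum for any correlation.

The step to the $Z$ pole is $\dah=\dal+C$, with $C$ taken from~\cite{efh}. We
express $C$ through $\hat m_c(3\GeV)$, the mass determined on the lattice, rather
than $\hat m_c(\hat m_c)$. This halves its sensitivity to $\alpha_s$
(Appendix~\ref{radiative}). We use $\alpha_s=0.1183(7)$~\cite{flag} and
$\hat m_c(3\GeV)=0.9841(51)$ GeV~\cite{hpqcd}.

\begin{table}[h]\centering
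\begin{tabular}{|l|c|c|}
\hline
Term & measured $a_\mu$ & lattice only\\ \hline
$3.535\,N a_{\rm SD}$ & $23.40\pm0.045$ & $23.40\pm0.045$\\
$0.865\,N a_{\rm W}$ & $23.40\pm0.047$ & $23.40\pm0.047$\\
$0.165\,N a$ & $13.40\pm0.034$ & $13.33\pm0.116$\\
$\delta$ & $-0.02\pm0.09$ & $-0.02\pm0.09$\\ \hline
$\dal$ & $60.18\pm0.13$ & $60.11\pm0.23$\\
$C$ & $218.16\pm0.20$ & $218.16\pm0.20$\\ \hline
$\dah$ & $278.34\pm0.24$ & $278.27\pm0.30$\\ \hline
\end{tabular}
\caption{Contributions to $\dah$ in units of $10^{-4}$. The errors of the lattice
inputs to the sum rule are added linearly, and the rest in quadrature.}
\label{budget}
\end{table}

\subsection{Results}

The terms are collected in Table~\ref{budget}. They give
\begin{eqnarray}
\dah&=&0.027834\pm0.000024\qquad\mbox{(SM, measured $a_\mu$)},\label{main}\\
\dah&=&0.027827\pm0.000030\qquad\mbox{(lattice only)}.\label{latonly}
\end{eqnarray}
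For fits in which $\alpha_s$ varies, (\ref{main}) should be used in the form
\begin{equation}
10^4\,\dah=278.34\pm0.20+180\,(\alpha_s-0.1183).
\label{fitform}
\end{equation}
The following comments use units of $10^{-4}$.
\begin{itemize}
\item The error 0.24 is to be compared with 0.49 in~\cite{mainz}, 0.45
in~\cite{narison}, the estimate of 0.4 in~\cite{efh}, and 2.0
in~\cite{langacker}. It is below the FCC-ee benchmark of 0.3.

\item The gain survives more cautious choices. Doubling the error on $\hat m_c$
raises the total to 0.29. Treating $\hat m_c(\hat m_c)$ as independent of
$\alpha_s$ gives 0.31. Replacing our whole error on $C$ by the perturbative error
of~\cite{mainz} gives 0.37.

\item One can replace the window averages by the results of a single
collaboration, $48.139(92)$ and $236.45(85)$ in units of $10^{-10}$~\cite{fhm}.
The central value moves by less than 0.01, and the error becomes 0.26.

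\item Our $\dal$ agrees with the value $60.13(22)$ inferred in~\cite{efh} from BMW
results. The close agreement of our total with~\cite{mainz} is partly accidental.
Interpolating the Mainz table to 4 GeV$^2$ gives about 66.1 for five flavors.
Applying (\ref{sumrule}) to the heavy quark windows~\cite{etm,bottom} assigns about
5.5 of this to $c$ and $b$, leaving $60.6\pm0.3$. That is 0.5 above our lattice
value, and their running above this scale is lower by about 0.6. For this reason
$C$ is rechecked in Appendix~\ref{radiative}. The two determinations should not be
averaged, since Mainz data enter the window averages.

\item Equation (\ref{main}) lies 2 to $2.5\sigma$ above the dispersive
values~\cite{dhmz,knt,narison}. Much of this is the known disagreement between the
lattice and most $e^+e^-$ data. We do not resolve it, and our result assumes that
the lattice windows are correct within their errors.
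\end{itemize}

We now insert the new constraint in the fit of~\cite{gfitter}, in the Gaussian
approximation. Let $x=10^5\dah$. That fit used $x_0\pm\sigma_0=2758\pm10$. At its
input $\alpha_s=0.1177(9)$, (\ref{fitform}) gives $x_1\pm\sigma_1=2782.3\pm2.6$.
Suppose the other data alone give $x_r\pm\sigma_r$. Adding constraint $j$ yields the
mean, variance, and $\chi^2$ increment
\begin{equation}
\bar x_j=f_jx_j+(1-f_j)x_r,\qquad V_j=f_j\sigma_j^2,\qquad
\frac{(x_j-x_r)^2}{\sigma_r^2+\sigma_j^2},
\end{equation}
where $f_j=\sigma_r^2/(\sigma_r^2+\sigma_j^2)$. The published values are
$x_r=2739\pm33$ and $\chi^2=13.8$ for 17 degrees of freedom. The new fit therefore
has $\bar x_1=2782.0\pm2.6$ and $\chi^2=13.8-0.3+1.7=15.2$. The electroweak data
agree with the new constraint at $1.3\sigma$.

The distribution of any other quantity $y$ at fixed $x$ does not depend on the
constraint. If $b$ is its regression slope on $x$, its mean changes by
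$b(\bar x_1-\bar x_0)$ and its variance by $b^2(V_1-V_0)$. The product $bf_0$
follows from~\cite{gfitter}: raising $x_0$ by 11 moves the indirect $M_H$, $m_t$,
$M_W$, and $\bar s^2_\ell$ by $-5$ GeV, $+0.4$ GeV, $-1.6$ MeV, and
$+3.6\times10^{-5}$.

The remaining factor $(\bar x_1-\bar x_0)/f_0$ is 28 for the full data set and 24
for $\sigma_r\to\infty$. Each indirect determination omits some data, so we take
26, and we treat $\ln M_H$ as the linear variable. The shifts are thus estimates,
good to about 15\%. The indirect values become
\begin{equation}
\begin{array}{rcll}
M_H&=&101^{+17}_{-15}\GeV&\quad[112^{+19}_{-17}],\\[2pt]
m_t&=&174.5\pm1.5\GeV&\quad[173.6\pm1.5],\\[2pt]
M_W&=&80.352\pm0.006\GeV&\quad[80.356\pm0.006],\\[2pt]
\bar s^2_\ell&=&0.23158\pm0.000047&\quad[0.23149\pm0.000056],
\end{array}
\label{fit}
\end{equation}
with those of~\cite{gfitter} in brackets.
\begin{itemize}
\item The hadronic error falls from $3.0\times10^{-5}$ to $0.8\times10^{-5}$ in
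$\bar s^2_\ell$, and from 1.6 to 0.4 MeV in $M_W$. In both cases it is now smaller
than the errors from $M_Z$ and $m_t$.
\item The total errors in (\ref{fit}) improve only modestly. They are dominated by
the measurements and by missing electroweak orders, which we treat
as in~\cite{gfitter}.
\item The indirect $M_H$ is about $1.4\sigma$ below the measured 125.1 GeV.
\end{itemize}

\section{Beyond the standard model}

Equation (\ref{main}) assumes that new physics does not contribute to $a_\mu$.
\begin{itemize}
\item A new contribution $a_\mu^{\rm new}$ lowers (\ref{main}) by
$0.165\,Na_\mu^{\rm new}$, or $0.19\times10^{-5}$ for each $10^{-10}$. Equation
(\ref{latonly}) is unaffected, and should be used for such models.

\item Consider the oblique parameters~\cite{peskin}, and let $\epsilon$ be a shift
in $\Delta\alpha$. With $s^2$ and $c^2$ now referring to the weak angle, to first
order
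\begin{eqnarray}
\delta\bar s^2_\ell&=&\frac{\alpha S/4-s^2c^2(\alpha T-\epsilon)}{c^2-s^2},\nonumber\\
\frac{\delta M_W}{M_W}&=&\frac{-\alpha S/2+c^2\alpha T-s^2\epsilon}{2(c^2-s^2)}
+\frac{\alpha U}{8s^2}.
\end{eqnarray}
The normalization of the $Z$ widths depends only on $T$. These observables are all
unchanged if $\epsilon$ is accompanied by
\begin{equation}
\delta S=-\frac{4s^2c^2}{\alpha}\,\epsilon=-97\,\epsilon,\qquad \delta T=0,\qquad
\delta U=-\frac{4s^4}{\alpha}\,\epsilon=-29\,\epsilon .
\end{equation}
Replacing the dispersive input of~\cite{gfitter} by (\ref{latonly}) in a three
parameter fit therefore moves $S$ by $-0.023$ and $U$ by $-0.007$. The hadronic
error on $S$ drops from 0.010 to 0.003.
\end{itemize}

\section{Conclusions}

The three standard windows of the muon anomaly determine the light quark running
of $\alpha$ up to a remainder of order $10^{-5}$. Published results then give $\dah$
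with an error of $2.4\times10^{-5}$ in the SM, and $3.0\times10^{-5}$ with no
assumption about $a_\mu$. The SM fit remains good, and the hadronic running is no
longer the leading parametric error in the weak angle.

Two thirds of the variance in (\ref{main}) now comes from $\alpha_s$, $\hat m_c$,
and the rest of the perturbative step. The error on $\delta$ mostly reflects our
coarse binning, and could be reduced by integrating $r$ directly over the data.

\appendix

\section{The Window Kernels}
\label{kernels}

In the time-momentum representation~\cite{bm},
\begin{equation}
a_i=\frac{\alpha^2m_\mu^2}{9}\int_0^\infty dt\,t^4\kappa(t)\,\Theta_i(t)\,G(t),
\qquad G(t)=\frac{1}{12\pi^2}\int dE\,E^2R\,e^{-Et}.
\label{tmr}
\end{equation}
With $z=m_\mu t$ and $L=\ln z+\gamma_E$, the QED kernel is~\cite{dm}
\begin{equation}
\kappa=1+\frac{120L-169}{600}z^2+\frac{210L-401}{9800}z^4
+\frac{360L-787}{324000}z^6+\cdots .
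\end{equation}
The omitted terms are below $2\times10^{-5}$ for $t\le1.5$ fm. The
windows~\cite{rbc} are $\Theta_{\rm SD}=\theta_0$ and
$\Theta_{\rm W}=\theta_1-\theta_0$, where
$\theta_j=[1+e^{2(t-t_j)/\Delta}]^{-1}$, $t_0=0.4$ fm, $t_1=1.0$ fm, and
$\Delta=0.15$ fm. The integrand of (\ref{tmr}) is positive, so the integrals can be
interchanged. This gives (\ref{ai}) with
\begin{equation}
k_i(E)=\frac{E^3}{24}\int_0^\infty dt\,t^4\kappa(t)\,\Theta_i(t)\,e^{-Et}.
\label{ki}
\end{equation}
For $\Theta=1$ this is the usual kernel,
\begin{equation}
k=\frac{3}{m_\mu^2}\int_0^1du\,\frac{u^2(1-u)}{u^2+(1-u)s/m_\mu^2}.
\end{equation}

We evaluate (\ref{ki}) for $\Theta=\theta_j$ by the trapezoidal rule with step
$h=0.1\mbox{ fm}=0.506773$ GeV$^{-1}$. With $q=e^{-Eh}$, $n_0=4$, and $n_1=10$,
\begin{equation}
k[\theta_j]\simeq\frac{E^3h^5}{24}\sum_{n\ge1}
\frac{n^4\kappa(nh)\,q^n}{1+e^{4(n-n_j)/3}}
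-\left[\frac{E^3h^5}{24}\,\frac{q(1+11q+11q^2+q^3)}{(1-q)^5}-\frac1{E^2}\right].
\end{equation}
About twenty terms suffice. The poles of $\theta_j$ lie at a distance $\pi\Delta/2$
from the real axis, and cause an error of order
$e^{-\pi^2\Delta/h}=4\times10^{-7}$. The bracket removes the endpoint error, by
subtracting the error of the same rule for $t^4e^{-Et}$. It is below
$4\times10^{-5}$ for $E\le2$.

For example, at $E=0.7$ the sums are 96.079 and 1150.28, and the prefactor is
$4.77695\times10^{-4}$. Hence $k_{\rm SD}=0.04590$ and $k_{\rm W}=0.50359$.
For $E\ge6$ we compute $k-k_{\rm SD}$ from $1-\theta_0$ instead, and for $E\ge10$
we expand that function in $e^{2(t-t_0)/\Delta}$.

The results are in Table~\ref{ktable}, where $r$ is accurate to about $10^{-4}$.
Above 0.6 GeV its largest extrema are $+0.0031$, $-0.0052$, and $+0.0049$, near
0.69, 1.05, and 1.9 GeV. At large $E$ it falls as $0.31/s$. The bound
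(\ref{rbound}) and the bounds on $r$ used below are numerical statements, obtained
by interpolating this table.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|r||c|c|c|c|r|}
\hline
$E$&$k_{\rm SD}$&$k_{\rm W}$&$k$&$10^3r$&$E$&$k_{\rm SD}$&$k_{\rm W}$&$k$&$10^3r$\\ \hline
0.30&0.00880&0.21054&7.2881&$-437.8$&1.2&0.08430&0.38638&0.6471&$-3.7$\\
0.35&0.01245&0.26920&5.7289&$-251.8$&1.4&0.09200&0.30776&0.4822&$0.1$\\
0.40&0.01657&0.32429&4.6171&$-139.4$&1.6&0.09581&0.23849&0.3730&$3.2$\\
0.45&0.02107&0.37347&3.7973&$-72.3$&1.8&0.09653&0.18216&0.2969&$4.7$\\
0.50&0.02584&0.41531&3.1759&$-33.5$&2.0&0.09497&0.13827&0.2419&$4.8$\\
0.55&0.03080&0.44916&2.6941&$-12.2$&2.5&0.08538&0.06951&0.1563&$2.5$\\
0.60&0.03584&0.47489&2.3133&$-1.7$&3&0.07296&0.03597&0.1092&$0.7$\\
0.65&0.04090&0.49284&2.0071&$2.4$&4&0.05085&0.01096&0.0618&$0.6$\\
0.70&0.04590&0.50359&1.7575&$3.0$&6&0.02588&0.00175&0.0276&$2.5$\\
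0.80&0.05551&0.50660&1.3790&$0.1$&8&0.01507&0.00050&0.0156&$2.6$\\
0.90&0.06432&0.49059&1.1101&$-3.3$&10&0.00976&0.00021&0.0100&$2.1$\\
1.02&0.07354&0.45513&0.8792&$-5.1$&16&0.00386&0.00005&0.0039&$1.1$\\
1.10&0.07879&0.42584&0.7629&$-5.0$&32&0.00097&0.00001&0.0010&$0.3$\\ \hline
\end{tabular}
\caption{The kernels, in GeV$^{-2}$, and the remainder
$r=4/(s+4)-3.535\,k_{\rm SD}-0.865\,k_{\rm W}-0.165\,k$.}
\label{ktable}
\end{table}

\section{The Remainder}
\label{remainder}

Divide the spectrum into pieces $p$ by channel and energy. Let $a_p$ be the
contribution of a piece to $a_\mu$, and let $W_p=(\alpha/3\pi)\int_pR\,ds/s$.
Since $R\ge0$,
\begin{equation}
r\le\lambda_0+\lambda_1k\ \mbox{ on } p\quad\Longrightarrow\quad
\delta_p\le\lambda_0W_p+\lambda_1Na_p,
\label{pos}
\end{equation}
and likewise for lower bounds. No knowledge of the line shape is needed.

We take $W_p$ and $a_p$ for the exclusive channels below 1.937 GeV from Table 1
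of~\cite{knt}. Its $\Delta\alpha$ column equals $W_p$ to better than 0.05\%. The
division of the same $\pi^+\pi^-$ data into energy ranges is from~\cite{wp20}. The
results are in Table~\ref{dtable}. Three cases need comment.
\begin{itemize}
\item For $0.987\le E\le1.937$, Table~\ref{ktable} gives
\begin{equation}
0.0106-0.0228\,k\le r\le0.0094-0.0152\,k.
\label{lines}
\end{equation}
For $K\bar K$ we use the upper line and $r\ge-0.0053$. For the multihadron
channels we use both lines. We raise their upper limit from 0.043 to 0.045 to
allow for the very small $4\pi$ cross section below 0.987 GeV.

\item Below 0.6 GeV, $r$ varies too much for (\ref{pos}), and we use a model for
the shape: $R=\frac14(1-4m_\pi^2/s)^{3/2}(1-s/M^2)^{-2}$. The value $M=0.74$
corresponds to the measured pion charge radius. Simpson's rule on the tabulated
points, with a small threshold term, then gives $a_p=108.4\times10^{-10}$, close
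to the measured $108.7\times10^{-10}$. Normalized to the data,
$10^4\delta_p=-0.198$. For $M=0.76$ it is $-0.206$. We allow $\pm0.020$. Other
channels are negligible at these energies.

\item Above 1.937 GeV the table gives $\int r\,ds/s=0.0092(3)$. We use
$R=2.15\pm0.10$, which covers the perturbative three flavor value.
\end{itemize}

\begin{table}[h]\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Piece&$10^{10}a_p$&$10^4W_p$&Bound used&$10^4\delta_p$\\ \hline
$\pi\pi$, $E<0.6$&108.7&&see text&$[-0.218,-0.178]$\\
$\pi\pi$, 0.6--0.7&104.4&&$-0.8\le10^3r/k\le1.8$&$[-0.010,0.022]$\\
$\pi\pi$, 0.7--0.8&198.9&&$0\le10^3r/k\le1.8$&$[0,0.041]$\\
$\pi\pi$, 0.8--0.9&66.6&&$-3.0\le10^3r/k\le0.1$&$[-0.023,0.001]$\\
$\pi\pi$, 0.9--1.0&15.3&&$-5.6\le10^3r/k\le-2.9$&$[-0.010,-0.005]$\\
$\pi\pi$, 1.0--1.937&10.5&&$-6.7\le10^3r/k\le19$&$[-0.008,0.023]$\\
$3\pi$, $\pi^0\gamma$, $\eta\gamma$&&5.14&$-5.3\le10^3r\le5.0$&$[-0.027,0.026]$\\
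$K\bar K$&36.07&5.14&(\ref{rbound}), (\ref{lines})&$[-0.027,-0.015]$\\
multihadron&46.8&13.30&(\ref{lines})&$[0.017,0.045]$\\
$E>1.937$&&&see text&$[0.140,0.165]$\\ \hline
Sum&&&&$[-0.166,0.125]$\\ \hline
\end{tabular}
\caption{Contributions to the remainder $\delta$.}
\label{dtable}
\end{table}

The ends of the total interval are reached only if every piece is extremal in the
same direction. We take its midpoint, $-0.02$, and the standard deviation of a
flat distribution over the whole interval, 0.084. The largest magnitudes in the
first nine rows sum to 0.44, so 5\% normalization errors of any signs contribute at
most 0.022. Adding the two in quadrature gives (\ref{delta}).

\section{Radiative Corrections}
\label{radiative}

Equation (4.23) of~\cite{efh}, at $Q^2=4$ GeV$^2$, reads
\begin{eqnarray}
10^4C&=&218.32+350\,(\alpha_s-0.1185)-20\,[\hat m_c(\hat m_c)-1.270]
-1.3\,[\hat m_b(\hat m_b)-4.180]\nonumber\\
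&&+\,1.2\,\langle a_sG^2\rangle+13.7\,\langle m_s\bar ss\rangle\pm0.05_{\rm trunc},
\label{efh}
\end{eqnarray}
where $a_s=\alpha_s/\pi$. As in that paper we take
$\langle a_sG^2\rangle=0.01(1)$ GeV$^4$ and
$\langle m_s\bar ss\rangle=-0.003(3)$ GeV$^4$.

To check the constant, we integrated the $\overline{\rm MS}$ equation~\cite{baikov}
\begin{equation}
\frac{d\Delta\hat\alpha}{d\ln\mu^2}=\frac{\alpha}{\pi}\sum_qQ_q^2
\left[1+\frac{3\hat\alpha Q_q^2}{4\pi}+a_s
+\left(\frac{125}{48}-\frac{11n_f}{72}\right)a_s^2+K_3a_s^3\right],
\end{equation}
with $K_3=3.44$, $1.25$, $-0.97$ for $n_f=3,4,5$. We included the small singlet
term, which contributes $-0.01\times10^{-4}$. At the reference inputs of
(\ref{efh}), $a_s$ runs from 0.0948 at 2 GeV to 0.1262 at $\hat m_c$ for $n_f=3$,
from 0.1257 to 0.07218 at $\hat m_b$ for $n_f=4$, and from 0.07211 to 0.03772 at
$M_Z$ for $n_f=5$. In units of $10^{-4}$ the three intervals contribute $-16.03$,
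$68.44$, and $184.94$.

The formulas of~\cite{efh} give $1.81$ and $0.27$ for the two thresholds, and
$25.61$ and $-46.66$ for the scheme conversions at the two ends. The sum is 218.38.
The $a_s^4$ term, estimated in~\cite{efh} as $-0.03$, brings it to 218.35, in
agreement with (\ref{efh}).

The mass $\hat m_c(\hat m_c)$ is correlated with $\alpha_s$, as is familiar from
sum rule determinations~\cite{ems}. The lattice value
$\hat m_c(3\GeV)=0.9841(51)$ GeV~\cite{hpqcd} is renormalized nonperturbatively and
depends only weakly on $\alpha_s$, so we treat it as the independent input. For four
flavors,
\begin{equation}
\ln\frac{\hat m_c(\hat m_c)}{\hat m_c(3)}=\int_{\hat m_c^2}^{9}\frac{d\mu^2}{\mu^2}\,\gamma,
\qquad \gamma=a_s+3.653\,a_s^2+9.947\,a_s^3+27.30\,a_s^4 .
\label{mrun}
\end{equation}
For $\alpha_s=0.1183$ one has $a_s(3)=0.0812$ and $a_s(\hat m_c)=0.1247$. Then
$\hat m_c(\hat m_c)=1.273$ GeV, and the endpoint values of $\gamma$ are
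$\gamma_3=0.112$ and $\gamma_c=0.207$.

The coupling depends only on $\mu^2/\Lambda^2$. A change $\delta\alpha_s$ at $M_Z$
shifts the four flavor $\ln\Lambda^2$ by
\begin{equation}
\ell=\frac{\delta\alpha_s}{\pi\beta_5(M_Z)}\,
\frac{\beta_5(\hat m_b)}{\beta_4(\hat m_b)}
=\frac{0.895}{0.002854\,\pi}\,\delta\alpha_s=100\,\delta\alpha_s,
\end{equation}
where $\beta_{n_f}=-da_s/d\ln\mu^2$. Varying (\ref{mrun}) gives
\begin{equation}
(1+2\gamma_c)\,\delta\ln\hat m_c(\hat m_c)=\delta\ln\hat m_c(3)+(\gamma_c-\gamma_3)\,\ell,
\end{equation}
so that $\delta\hat m_c(\hat m_c)=0.91\,\delta\hat m_c(3)+8.6\,\delta\alpha_s$.
Substituting in (\ref{efh}), with $\hat m_b=4.18(2)$ GeV,
\begin{equation}
10^4C=218.16+180\,(\alpha_s-0.1183)-18\,[\hat m_c(3)-0.9841].
\end{equation}

The errors on $10^4C$ are 0.13 from $\alpha_s$, 0.09 from $\hat m_c$, 0.04 from the
condensates, and 0.03 from $\hat m_b$. We double the truncation error of~\cite{efh}
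to 0.10. We also allow 0.03 for $O(\alpha_s^2)$ charm loops in the light quark
correlator, which only some of the lattice calculations include. The total is 0.20.

\end{document}
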